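\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{statement}[1]{\par\medskip\noindent{\bf #1.}\it}{\par\medskip}
\newcommand{\G}{\widetilde{\mathcal G}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Lorentzian distances on groups of contactomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lorentzian geometries on the universal cover of the group of
contactomorphisms of a closed contact manifold of dimension $2n+1\ge3$. The
timelike paths are those with positive Hamiltonian $H$, and the main example is
the bi-invariant Lorentz--Finsler metric
\[
V(H)=\Bigl(\int_M H^{-n-1}\,\alpha\wedge(d\alpha)^n\Bigr)^{-1/(n+1)}
\]
of Abbondandolo, Benedetti and Polterovich. They showed that its distance
function is trivial for the circle and left the higher dimensional case open. We
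prove that it is trivial for every closed contact manifold: each positive path
is a $C^0$-limit of arbitrarily long positive paths with the same end points. In
a $C^1$-neighborhood of the identity, lengths are bounded. No other bi-invariant
geometry does better. Any bi-invariant function satisfying the reverse triangle
inequality is either infinite on all timelike related pairs or zero on all
nearby ones, because products of arbitrarily many suitable conjugates of the
time-$\delta$ Reeb map have Hofer norm $O(\delta)$.
\end{abstract}

\maketitle

\section*{1. Introduction}

Our subject is the question whether proper time can be measured in a group of
contactomorphisms. Let $(M,\xi=\ker\alpha)$ be a closed connected contact
manifold of dimension $2n+1$, and let $\G$ be the universal cover of the
identity component of its group of contactomorphisms. A contact vector field $X$
is determined by its Hamiltonian $H=\alpha(X)$, and the fields with $H>0$ form an
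open convex cone which is invariant under conjugation. So $\G$ has a
bi-invariant causal structure, as Eliashberg and Polterovich \cite{EP00}
observed. Its timelike paths are called \emph{positive}, and we write $f\ll g$ if
one of them leads from $f$ to $g$. The manifold is \emph{orderable} if $f\ll f$
never holds. The standard projective space $\R P^{2n+1}$ is a basic example.

Abbondandolo, Benedetti and Polterovich \cite{ABP} equipped this cone with a
bi-invariant metric. A field with $H>0$ is the Reeb field of the form $\alpha/H$,
and they measure it by the volume of that form:
\[
V(H)=\Bigl(\int_M H^{-n-1}\,\alpha\wedge(d\alpha)^n\Bigr)^{-1/(n+1)} .
\]
As in relativity, $\dist_V(f,g)$ is the \emph{supremum} of the lengths of the
positive paths from $f$ to $g$, and it is $0$ if there are none. The distance is
called \emph{trivial} if it takes only the values $0$ and $\infty$. For
$\R P^{2n+1}$ the metric $V$ extends a metric on the linear symplectic group
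whose distance is not trivial. For the full diffeomorphism group of the circle
the distance is trivial. Both facts are proved in \cite{ABP}, which leaves open
whether the distance is trivial in higher dimensions, in particular for
$\R P^{2n+1}$. To our knowledge this has not been decided since.

The Riemannian model for such a collapse is the theorem of Michor and Mumford
\cite[3.10]{MM06} that the $L^2$-distance between unparametrized plane curves is
zero; see also \cite{MM05}. They break a smooth motion into many fine teeth. The
end points of the path and its position in the $C^0$-sense hardly notice the
teeth, while the integral that defines the length changes by as much as one
likes. Our construction resembles theirs, with the inequalities reversed. Our teeth are rapid
positive motions, confined to small cells that fill $M$ up to a set of measure
zero. The metric $V$ sees their speed, but their net effect can be undone by a
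short positive path. The result, proved in 3.2, is that for \emph{every} closed
contact manifold
\[
\dist_V(f,g)=\infty\qquad\text{whenever }f\ll g .
\]
The long paths can be chosen $C^0$-close to any given positive path. The same
holds when $V$ is replaced by any other power mean of $H$. This is sharp in two
ways. The limiting mean $\min H$, which is not bi-invariant, gives a finite
distance on orderable manifolds, as Hedicke \cite{He} found. And positive paths
which stay $C^1$-close to the identity have bounded length, see 3.3.

Michor and Mumford repaired their metric by a curvature weight, without giving up
invariance. One might hope to repair $V$ in a similar way. Sections 4 and 5 show
that this is impossible. Let $\phi^t$ be the Reeb flow and $|\cdot|$ Shelukhin's
Hofer pseudo-norm \cite{Sh}. In 4.4 we find, for each small $\delta>0$,
contactomorphisms $g_1,g_2,\dots$ with
\[
\bigl|\,(g_1\phi^\delta g_1^{-1})\cdots(g_N\phi^\delta g_N^{-1})\,\bigr|<C\delta
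\qquad\text{for all }N,
\]
where $C$ depends only on $(M,\alpha)$. Here the teeth come from an
asymptotically holomorphic function of frequency about $1/\delta$. It follows in
5.1 that any bi-invariant function on $\G\times\G$ which satisfies the reverse
triangle inequality is either infinite on all pairs $f\ll g$ or zero on all such
pairs that are close. No regularity is assumed, and the function need not come
from a metric.

Several of our tools are borrowed. Compressing the support of a map by
conjugation is the method of \cite{BIP}, used for contactomorphisms in
\cite{FPR} and \cite{CM}. Hedicke and Shelukhin \cite{HS} showed in this way
that the Hofer norm is bounded on isotopies supported in the complement of the
skeleton of an open book, and they proved a $C^0$-continuity property of the
norm. The bounds 3.1 and 4.3 are versions of theirs in which the size of the
bound is controlled. Filling almost all the volume by regions of fast motion is
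also how contact forms with large systolic ratio are built \cite{ABHS,Sa}. The
Riemannian relatives of our results are the degeneracy of the $L^p$-Hofer metrics
\cite{EP93} and the discreteness of conjugation invariant norms on
contactomorphism groups \cite{FPR}. The only deep theorem we use is that of
Ibort, Mart\'inez-Torres and Presas quoted in 4.1, and section 3 does not depend
on it.

\section*{2. Positive paths and their lengths}

\subsection*{2.1. Conventions}
Throughout, $n\ge1$, and $\alpha$ is scaled so that $\mu=\alpha\wedge(d\alpha)^n$
has total mass $1$. Its Reeb field is $R$. The flow $\phi^t$ of $R$, like any
other flow, is regarded as a path in $\G$. We fix a Riemannian metric on $M$ and
let $d_0(f,g)$ be the maximal distance between $f(x)$ and $g(x)$ for $x\in M$.
Constants called $C$ depend only on $(M,\alpha)$ and on auxiliary choices made
once and for all.

Paths are continuous and piecewise smooth. The Hamiltonian of a path $f_t$ is
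$H_t=\alpha(\partial_tf_t)\circ f_t^{-1}$. The conformal factor $\lambda_g>0$ of
$g\in\G$ is defined by $g^*\alpha=\lambda_g\alpha$. If $g_t$ has Hamiltonian
$K_t$, then
\begin{equation}
g_tf_t\quad\text{has Hamiltonian}\quad K_t+(\lambda_{g_t}H_t)\circ g_t^{-1}.
\tag{2.1.1}
\end{equation}
In particular, for fixed $g$ the path $f_tg$ has Hamiltonian $H_t$, and both
$gf_t$ and $gf_tg^{-1}$ have Hamiltonian $(\lambda_gH_t)\circ g^{-1}$. Note that
$\lambda_{\phi^t}=1$.

The contact vector field of a function $F$ is $X_F=FR+Z_F$, where $Z_F\in\xi$
satisfies $d\alpha(Z_F,\cdot)=-dF$ on $\xi$. One has
$\mathcal L_{X_F}\alpha=(RF)\alpha$. The Hamiltonian of $[X_F,X_G]$ is
\begin{equation}
\{F,G\}=X_FG-G\,RF=F\,RG-G\,RF+dG(Z_F).
\tag{2.1.2}
\end{equation}

\subsection*{2.2. The causal relation}
A path is \emph{positive} if $H_t>0$ everywhere, for both one-sided derivatives
at the corners. The relation $\ll$ is transitive, and by 2.1.1 it is invariant
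under left and right translations. If $f_t$, $0\le t\le t_0$, is positive with
$f_0=\id$, then for small $\varepsilon>0$
\begin{equation}
\phi^{\varepsilon(1-t/t_0)}f_t\quad\text{is a positive path from }
\phi^\varepsilon\text{ to }f_{t_0},
\tag{2.2.1}
\end{equation}
since its Hamiltonian is at least $\min H_t-\varepsilon/t_0$.

Allowing corners is only a convenience. Suppose that two smooth positive paths
$u^-_t$ and $u^+_t$ meet at $u^\pm_0=\id$. Let $\eta(t)$ pass smoothly from $0$
to $t$ in a short interval around $0$, with $0\le\eta'\le1$. Then
$u^+_{\eta(t)}u^-_{t-\eta(t)}$ is a smooth positive path which rounds the corner.

\subsection*{2.3. Lengths}
For $H>0$ and $-\infty<q<0$ put
\[
V_q(H)=\Bigl(\int_MH^q\mu\Bigr)^{1/q},\qquad V_{-\infty}(H)=\min H .
\]
A positive path has length $L_q=\int V_q(H_t)\,dt$, and $\dist_q(f,g)$ is the
supremum of $L_q$ over the positive paths from $f$ to $g$. The means $V_q$
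increase with $q$ and are at most $\int H\mu$. The metric $V$ of the
introduction is $V_{-n-1}$. It is bi-invariant by 2.1.1, because
$g^*\mu=\lambda_g^{n+1}\mu$.

\subsection*{2.4. The Hofer norm}
The \emph{Hofer length} of an arbitrary path is $\int\max|H_t|\,dt$. For
$f\in\G$, let $|f|$ be the infimum of the Hofer lengths of the paths from $\id$
to $f$, see \cite{Sh}. Right translation does not change Hamiltonians. So
reversing and concatenating paths gives $|f^{-1}|=|f|$ and $|fg|\le|f|+|g|$.
From 2.1.1 we get
\begin{equation}
|gfg^{-1}|\le(\max\lambda_g)\,|f| .
\tag{2.4.1}
\end{equation}

Let $c_t$, $0\le t\le1$, be a path from $\id$ to $f^{-1}$ with Hamiltonian $K_t$
and Hofer length less than $\varepsilon$. Choose a smooth function $r$ with
$r(0)=0$, $r(1)=\varepsilon$ and $r'(t)>\max|K_t|$. By 2.1.1,
\begin{equation}
\phi^{r(t)}c_tf\quad\text{is a positive path from }f\text{ to }\phi^\varepsilon .
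\tag{2.4.2}
\end{equation}
In particular
\begin{equation}
|f|<\varepsilon\quad\Longrightarrow\quad f\ll\phi^\varepsilon .
\tag{2.4.3}
\end{equation}
The same argument shows that $\dist_{-\infty}(\id,f)>T$ implies $\phi^T\ll f$.
Hence $\dist_{-\infty}(\id,f)\le|f|$ if $M$ is orderable; compare \cite{He}.

\section*{3. The distance of the volume metric}

\subsection*{3.1. Bounding motions inside small cells}
We first fix the cells. Give $\R^{2n+1}$ the form $\alpha_0=dz-y\cdot dx$ and the
group law
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+y\cdot x').
\]
Left translations preserve $\alpha_0$. The dilation
$D_r(x,y,z)=(rx,ry,r^2z)$ is an automorphism with $D_r^*\alpha_0=r^2\alpha_0$.
Let $Q=(0,1)^{2n+1}$ and $Q^+=(-2,2)^{2n+1}$. The translates $\gamma Q$ with
$\gamma\in\Z^{2n+1}$ are disjoint and cover $\R^{2n+1}$ up to a null set. Fix an
integer $m$ so large that $Q^+(Q^+)^{-1}$ contains no nontrivial element of the
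subgroup $(m\Z)^{2n+1}$. Then $\gamma Q^+$ and $\gamma'Q^+$ are disjoint whenever
$\gamma\ne\gamma'$ lie in the same left coset of this subgroup.

Choose disjoint open sets $M_1,\dots,M_l$ of total measure $1$ such that each
$\overline{M_i}$ lies in the image of a Darboux chart $j_i$ with
$j_i^*\alpha=\alpha_0$. For small $r>0$, the \emph{cells of size $r$} are the
nonempty sets
\[
M_i\cap j_i\bigl(D_r(\gamma Q)\bigr),\qquad\gamma\in\Z^{2n+1}.
\]
They are open, disjoint, finite in number, and of total measure $1$. Such a cell
lies in the \emph{box} $j_i(D_r(\gamma Q^+))$, which is inside the chart and has
diameter at most $Cr$. Its \emph{color} is the pair consisting of $i$ and the
coset of $\gamma$. The number of colors is at most $lm^{2n+1}$, whatever $r$ is,
and the boxes of one color are disjoint.

\begin{statement}{Cell bound}
Let $K$ be a function with compact support in the union of the cells of size
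$r$, and let $k$ be the time one map of its flow. Then there is a path $c_t$ in
$\G$ from $\id$ to $k$ of Hofer length at most $Cr^2$, with
$d_0(c_t,\id)\le Cr$ for all $t$. The constant does not depend on $K$ or $r$.
\end{statement}

\begin{proof}
The flow $D_{e^{-s}}$ has Hamiltonian $F_0=y\cdot x-2z$. Let $\chi$ be a cut-off
function which is supported in $Q^+$ and equals $1$ near $\overline Q$. The time
dependent Hamiltonian $(\chi\circ D_{e^s})F_0$, $s\ge0$, is supported in $Q^+$
and bounded by $Ce^{-2s}$. The isotopy it generates agrees with $D_{e^{-s}}$ near
$\overline Q$, and its Hofer length over $0\le s<\infty$ is finite.

Suppose first that $K$ is supported in cells of one color. Carry the isotopy
just built into each of their boxes, by $j_i\circ D_r\circ\gamma$. Since these
boxes are disjoint, we get an isotopy $g_s$ of $M$, supported in their union, of
total Hofer length at most $Cr^2$. Its conformal factor on the support of $K$ is
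$e^{-2s}$. If $k_t$ is the flow of $K$, then the Hamiltonian of
$g_sk_tg_s^{-1}$ is bounded by $e^{-2s}\max|K|$. We fix $s$ so that this is less
than $r^2$. Now
\[
k=g_s^{-1}\cdot(g_skg_s^{-1})\cdot g_s\qquad\text{in }\G .
\]
Concatenating the three paths gives a path from $\id$ to $k$ of Hofer length at
most $Cr^2$, along which no point leaves its box.

In general $k$ is a product of commuting factors, one for each color. We
concatenate the corresponding paths, whose number is bounded.
\end{proof}

\subsection*{3.2. The distance is infinite}

\begin{statement}{Theorem}
Let $f_t$, $0\le t\le1$, be a positive path in $\G$ and let $-\infty<q<0$. There
are positive paths $\tilde f_t$ with the same end points for which
$\max_td_0(\tilde f_t,f_t)$ is arbitrarily small and $L_q(\tilde f)$ is
arbitrarily large. Hence $\dist_q(f,g)=\infty$ whenever $f\ll g$. In particular
the distance $\dist_V$ is trivial on every closed contact manifold.
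\end{statement}

The idea is that a mean of finite order overlooks a thin set on which $H$ is
only of size $\varepsilon$. So we may run at any speed inside the cells and
creep along their walls. By the cell bound, the price for undoing the fast
motion does not depend on the speed.

\begin{proof}
We first construct long paths from $\id$ to $\phi^{2\varepsilon}$, for small
$\varepsilon>0$. Take cells of size $r$, a fixed multiple of
$\sqrt\varepsilon$, so that the Hofer length in 3.1 is less than $\varepsilon$.
Given $\theta,\ell>0$, choose $K\ge0$ with compact support in the union of the
cells, such that $K\ge\ell$ outside a set of measure at most $\theta$. Let $k_t$
be its flow.

The path $\phi^{\varepsilon t}k_t$, $0\le t\le1$, has the positive Hamiltonian
$\varepsilon+K\circ\phi^{-\varepsilon t}$. The Reeb flow preserves $\mu$, so the
length of this path is
\begin{equation}
V_q(\varepsilon+K)\ge\bigl(\theta\varepsilon^q+\ell^q\bigr)^{1/q}.
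\tag{3.2.1}
\end{equation}
For fixed $\varepsilon$ this tends to infinity as $\theta\to0$ and
$\ell\to\infty$. The path ends at $\phi^\varepsilon k_1$.

Apply 3.1 to $-K$. This gives a path $c_t$ from $\id$ to $k_1^{-1}$ of Hofer
length less than $\varepsilon$. By 2.4.2, the path
$\phi^{\varepsilon+r(t)}c_tk_1$ is positive and leads from
$\phi^\varepsilon k_1$ to $\phi^{2\varepsilon}$. The two pieces together form a
positive path from $\id$ to $\phi^{2\varepsilon}$ whose length is at least 3.2.1.
Since $k_t$ preserves each cell, the whole path stays within $d_0$-distance
$C\sqrt\varepsilon$ of the identity, for all $\theta$ and $\ell$.

Now consider the given path. Right translations preserve $L_q$ and $d_0$, so we
may assume that $f_0=\id$. Given $\eta>0$, choose $t_0>0$ with
$d_0(f_t,\id)<\eta$ for $t\le t_0$. Then choose $\varepsilon$ so small that
$C\sqrt\varepsilon<\eta$ and that 2.2.1, with $2\varepsilon$ in place of
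$\varepsilon$, is a positive path from $\phi^{2\varepsilon}$ to $f_{t_0}$ staying
within $2\eta$ of the identity. On $[0,t_0]$ replace $f_t$ by a long path from
$\id$ to $\phi^{2\varepsilon}$ followed by this one. The new path is within
$3\eta$ of $f_t$ at all times, and its length is at least 3.2.1.
\end{proof}

\subsection*{3.3. A bound for length near the identity}
The paths above are small in $C^0$ but not in $C^1$. This cannot be avoided.

\begin{statement}{Length bound}
There is a $C^1$-neighborhood $\mathcal U$ of the identity in the group of
contactomorphisms such that every positive path $f_t$ in $\mathcal U$ with
$f_0=\id$ satisfies, for all $q$ as in 2.3,
\[
L_q(f)\le\int_0^1\!\!\int_MH_t\,\mu\,dt\le C\,d_0(f_1,\id).
\]
\end{statement}

\begin{proof}
For $x$ close to $y$ let $S(x,y)=\alpha_x(\exp_x^{-1}y)$. The differential
$d_2S$ of $S$ in its second variable equals $\alpha$ along the diagonal. Put
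\[
I(f)=\int_MS(x,f(x))\,\mu(x),\qquad\text{so that}\quad|I(f)|\le C\,d_0(f,\id).
\]
It is enough to show that $\partial_tI(f_t)\ge\frac12\int H_t\,\mu$ while $f_t$
is $C^1$-close to the identity.

Fix $t$ and drop it from the notation. Let $\lambda=\lambda_{f^{-1}}$ and
$J=\lambda^{n+1}$. Let $e$ be the $1$-form $e_y=d_2S(f^{-1}(y),y)-\alpha_y$. It
tends to $0$ in $C^1$ as $f\to\id$ in $C^1$. The substitution $y=f(x)$ gives
\begin{equation}
\partial_tI=\int_M(\alpha+e)(X_H)\,J\mu
=\int_M(1+e(R))\,JH\,\mu+\int_MJe(Z_H)\,\mu .
\tag{3.3.1}
\end{equation}
For any $1$-form $\beta$, contracting $\beta\wedge\mu=0$ with $Z_H$ yields
$\beta(Z_H)\mu=n\,dH\wedge\beta\wedge\alpha\wedge(d\alpha)^{n-1}$. By Stokes'
theorem,
\[
\int_M\beta(Z_H)\,\mu
=-n\int_MH\,(d\beta\wedge\alpha-\beta\wedge d\alpha)\wedge(d\alpha)^{n-1}.
\]
The right hand side involves only $\beta$ and the restriction of $d\beta$ to
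$\xi$. For $\beta=Je$ we therefore need only the derivatives of $\lambda$ along
$\xi$. Evaluating $(f^{-1})^*d\alpha=d\lambda\wedge\alpha+\lambda\,d\alpha$ on
$(v,R)$ with $v\in\xi$ gives
\[
d\lambda(v)=\bigl((f^{-1})^*d\alpha\bigr)(v,R),
\]
which is bounded in terms of the $C^1$-size of $f^{-1}$. As $H>0$, the last term
in 3.3.1 is thus $o(1)\int H\mu$ when $f\to\id$ in $C^1$, uniformly in $H$. The
term before it is $(1+o(1))\int H\mu$.
\end{proof}

\section*{4. Products of conjugates of the Reeb flow}

The proof of 3.2 used the formula for $V$. For a geometry about which we know
only that it is bi-invariant, the pieces of a long path must be conjugates of
one fixed piece. So we need conjugates of the Reeb flow which almost stand still
on a barrier, and the barrier must be fine enough that motion in its complement
costs little.

\subsection*{4.1. A corrugation of frequency $k$}
Choose a complex structure on $\xi$ compatible with $d\alpha$. For
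$s:M\to\mathbb C$, let $\partial s$ and $\bar\partial s$ be the complex linear
and antilinear parts of $ds|_\xi$. We use the contact version of Donaldson's
theorem \cite{Do}, in the form given by Giroux \cite{Gi}.

\begin{statement}{Theorem {\rm(Ibort, Mart\'inez-Torres, Presas \cite{IMP})}}
There are constants $C_0,\eta_0>0$ and, for all large integers $k$, smooth
functions $s_k:M\to\mathbb C$ such that
\[
|s_k|\le C_0,\qquad|ds_k-iks_k\alpha|\le C_0\sqrt k,\qquad
|\bar\partial s_k|\le C_0
\]
everywhere, and $|\partial s_k|\ge\eta_0\sqrt k$ wherever $|s_k|\le\eta_0$.
\end{statement}

We need only the following consequence. It exhibits a positive Hamiltonian as
the bracket of a very small function and a bounded one.

\begin{statement}{Lemma}
There is a constant $\Lambda\ge1$ such that for all large $k$ there are functions
$F,G$ on $M$ with
\begin{equation}
\{F,G\}\ge1,\qquad|F|\le\Lambda/k,\qquad|G|\le1,\qquad|RF|\le\Lambda,\qquad
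|RG|\le\Lambda k .
\tag{4.1.1}
\end{equation}
\end{statement}

\begin{proof}
Write $s=s_k$. At a given point take unitary coordinates $z_j=x_j+iy_j$ on $\xi$,
so that $d\alpha=\sum dx_j\wedge dy_j$ there. By 2.1.2,
\[
\{\operatorname{Re}s,\operatorname{Im}s\}
=\operatorname{Im}(\bar s\,Rs)
+\sum_j\Bigl(\Bigl|\frac{\partial s}{\partial z_j}\Bigr|^2
-\Bigl|\frac{\partial s}{\partial\bar z_j}\Bigr|^2\Bigr).
\]
After changing $C_0$ and $\eta_0$, we may assume that the norms in the theorem
give length $1$ to $R$ and to the $dz_j$. Then $|Rs-iks|\le C_0\sqrt k$, and for
large $k$
\[
\{\operatorname{Re}s,\operatorname{Im}s\}
\ge k|s|^2+|\partial s|^2-C_0^2\sqrt k-C_0^2\ge\tfrac12\eta_0^2k .
\]
Also $|Rs|\le2C_0k$. Take $F=2C_0\operatorname{Re}s/(\eta_0^2k)$ and
$G=\operatorname{Im}s/C_0$.
\end{proof}

\subsection*{4.2. The barrier}
Fix a large $k$ and $F,G$ as in 4.1.1. Let $\psi^s$ be the flow of $X_F$ and
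$\lambda_s$ its conformal factor. Put
\[
P_+=\{G\ge0\},\qquad P_-=\{G\le0\},\qquad B=e^{\Lambda+1}.
\]

\begin{statement}{Lemma}
For $s>0$ the map $\psi^s$ sends $P_+$ into $\{G>0\}$. On $P_+$ we have
\begin{equation}
\lambda_s\le Be^{-s}\quad(s\ge0),\qquad\qquad G\circ\psi^1\ge e^{-2\Lambda}.
\tag{4.2.1}
\end{equation}
The same holds with $P_-$, $-G$, $\psi^{-s}$ in place of $P_+$, $G$, $\psi^s$.
\end{statement}

\begin{proof}
We have $\partial_s\lambda_s=(RF\circ\psi^s)\lambda_s$, so that
$e^{-\Lambda s}\le\lambda_s\le e^{\Lambda s}$. Let
$u_s=(G\circ\psi^s)/\lambda_s$. By 2.1.2 and 4.1.1,
\[
\partial_su_s=\frac{\{F,G\}\circ\psi^s}{\lambda_s}\ge\frac1{\lambda_s}\ge|u_s| .
\]
On $P_+$ we have $u_0\ge0$. So there $u_s>0$ for $s>0$, which is the first claim,
and $u_1\ge e^{-\Lambda}$. This gives
$G\circ\psi^1=u_1\lambda_1\ge e^{-2\Lambda}$. For $s\ge1$ it also gives
$1/\lambda_s\ge u_s\ge e^{-\Lambda}e^{s-1}$. For $s\le1$ we have
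$\lambda_s\le e^\Lambda\le Be^{-s}$. The last claim holds because the pair
$(-F,-G)$ also satisfies 4.1.1.
\end{proof}

The \emph{barrier} is the decreasing intersection of compact sets
\[
A=\bigcap_{s\ge0}\psi^s(P_+).
\]
It is invariant under the flow $\psi^s$, and $G\ge e^{-2\Lambda}$ on $A$. Let
$\mathcal K\subset\G$ be the subgroup of all end points of paths which start at
$\id$ and are supported in a compact subset of $M\setminus A$.

\subsection*{4.3. Bounding motions away from the barrier}

\begin{statement}{Barrier bound}
Every $f\in\mathcal K$ satisfies $|f|\le4b/k$, where $b=eB\Lambda$.
\end{statement}

\begin{proof}
We first show that the flow can be run on $P_+$ for any length of time at bounded
cost. Since $\psi^s$ preserves $X_F$, we have $F\circ\psi^s=\lambda_sF$. By 4.2.1
this gives
\begin{equation}
|F|\le\frac\Lambda k\,Be^{1-s}\qquad\text{on }\psi^{s-1}(P_+)
\tag{4.3.1}
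\end{equation}
for $s\ge1$. For $0\le s\le1$ the same inequality follows from 4.1.1.

By 4.2, $P_+$ lies in the interior of $\psi^{-1}(P_+)$. Choose
$0\le\chi\le1$ with support in $\psi^{-1}(P_+)$ and equal to $1$ near $P_+$. The
Hamiltonian $(\chi\circ\psi^{-s})F$, $s\ge0$, generates an isotopy $g^+_s$ which
agrees with $\psi^s$ near $P_+$. Integrating 4.3.1 shows that $|g^+_s|\le b/k$
for all $s$. In the same way we get $g^-_s$, which agrees with $\psi^{-s}$ near
$P_-$ and has $|g^-_s|\le b/k$.

Now let $f$ be the end point of a path $f_t$ supported in a compact set
$Y\subset M\setminus A$. Fix $S$ with $\psi^S(P_+)\cap Y=\emptyset$. Then
$(g_S^+)^{-1}(Y)$ misses $P_+$, so it lies in $P_-$. Put
$g=g^-_T(g_S^+)^{-1}$. We have $|g|\le2b/k$. By 4.2, the factor $\lambda_g$ tends
to $0$ uniformly on $Y$ as $T\to\infty$. The Hamiltonian of $f_t$ vanishes
outside $Y$, so the Hofer length of $gf_tg^{-1}$ tends to $0$ as well. Hence
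\[
|f|\le2|g|+|gfg^{-1}|\le4b/k+o(1).\qedhere
\]
\end{proof}

\subsection*{4.4. Long products with small norm}

\begin{statement}{Theorem}
There are constants $C_1,\delta_0>0$ such that for every $0<\delta<\delta_0$
there is a sequence $g_1,g_2,\dots$ in $\G$ for which the products
\[
w_N=(g_1\phi^\delta g_1^{-1})(g_2\phi^\delta g_2^{-1})\cdots
(g_N\phi^\delta g_N^{-1})
\]
satisfy $|w_N|<C_1\delta$, and hence $w_N\ll\phi^{C_1\delta}$, for all $N$.
\end{statement}

We take $g_j=\psi^{T_j}$ with rapidly increasing $T_j$. Each factor then moves
the barrier by an amount which is negligible compared with the distortion caused
by all earlier factors. Whatever else it does is absorbed by the subgroup
$\mathcal K$.

\begin{proof}
Let $k$ be the integer part of $e^{-2\Lambda}/(2\Lambda\delta)$. If $\delta$ is
small, then $k$ is large enough for 4.1, and
\begin{equation}
\Lambda k\delta\le\tfrac12e^{-2\Lambda},\qquad
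1/k\le4\Lambda e^{2\Lambda}\delta .
\tag{4.4.1}
\end{equation}
We have $G\ge e^{-2\Lambda}$ on $A$ and $|RG|\le\Lambda k$. So the compact set
$A'=\bigcup_{0\le t\le\delta}\phi^t(A)$ lies in $\{G>0\}$.

For $T>0$ consider the flow $\sigma_T^t=\psi^T\phi^t\psi^{-T}$. Its Hamiltonian
is $H_T=\lambda_T\circ\psi^{-T}$, and by 4.2.1 we have $0<H_T\le Be^{-T}$ on
$\psi^T(P_+)$. Since $A$ is invariant under $\psi^T$,
\[
\bigcup_{0\le t\le\delta}\sigma_T^t(A)=\psi^T(A'),
\]
and this set lies in the interior of $\psi^T(P_+)$. Choose $0\le\rho\le1$ with
support in $\psi^T(P_+)$ and equal to $1$ near $\psi^T(A')$. Let $\beta_T^t$ be
the flow of $\rho H_T$. On a fixed neighborhood of $A$ it agrees with
$\sigma_T^t$ for $0\le t\le\delta$. So the path $\beta_T^{-t}\sigma_T^t$ is
supported in a compact subset of $M\setminus A$, and we obtain
\begin{equation}
\sigma_T^\delta=\beta_T^\delta\,\kappa_T,\qquad\kappa_T\in\mathcal K,\qquad
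|\beta_T^\delta|\le\delta Be^{-T}.
\tag{4.4.2}
\end{equation}

We now choose $T_1,T_2,\dots$ inductively so that
$w_N=\sigma_{T_1}^\delta\cdots\sigma_{T_N}^\delta$ can be written as
\[
w_N=a_Nh_N,\qquad h_N\in\mathcal K,\qquad|a_N|<1/k .
\]
For $N=0$ take $a_0=h_0=\id$. Given $a_N$ and $h_N$, we have by 4.4.2
\[
w_N\,\sigma_T^\delta
=\bigl(a_N\cdot h_N\beta_T^\delta h_N^{-1}\bigr)\bigl(h_N\kappa_T\bigr).
\]
The second factor is in $\mathcal K$. By 2.4.1 the first has norm at most
$|a_N|+(\max\lambda_{h_N})\,\delta Be^{-T}$. This is less than $1/k$ if
$T=T_{N+1}$ is large enough, which completes the induction.

The barrier bound now gives $|w_N|<(4b+1)/k$ for all $N$. By 4.4.1 we may take
$C_1=4\Lambda e^{2\Lambda}(4b+1)$. The relation $w_N\ll\phi^{C_1\delta}$ is 2.4.3.
\end{proof}

\section*{5. General bi-invariant distances}

\subsection*{5.1. The dichotomy}
By a \emph{bi-invariant Lorentzian distance} we mean any function
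$d:\G\times\G\to[0,\infty]$ which is invariant under left and right translations
and satisfies
\[
d(f,h)\ge d(f,g)+d(g,h)\qquad\text{whenever }f\ll g\ll h .
\]

\begin{statement}{Theorem}
Let $d$ be a bi-invariant Lorentzian distance on $\G$. Then exactly one of the
following holds.
\begin{enumerate}
\item[(1)] $d(f,g)=\infty$ whenever $f\ll g$.
\item[(2)] There is $\delta>0$ such that $d(f,g)=0$ whenever $f\ll g$ and
$|gf^{-1}|<\delta$.
\end{enumerate}
\end{statement}

\begin{proof}
The pairs $(\id,\phi^t)$ with small $t>0$ show that (1) and (2) exclude each
other. Suppose that (1) fails. By invariance there is $h\gg\id$ with
$d(\id,h)<\infty$. By 2.2.1 we can choose $\delta<\delta_0$ with
$\phi^{C_1\delta}\ll h$. The products of 4.4 then form a chain
\[
\id=w_0\ll w_1\ll\dots\ll w_N\ll h .
\]
Each $w_{j-1}^{-1}w_j$ is conjugate to $\phi^\delta$, so
$d(w_{j-1},w_j)=d(\id,\phi^\delta)$. Therefore
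$N\,d(\id,\phi^\delta)\le d(\id,h)$ for all $N$, and $d(\id,\phi^\delta)=0$.

If $f\ll g$ and $|gf^{-1}|<\delta$, then $\id\ll gf^{-1}\ll\phi^\delta$ by 2.4.3.
Thus $d(f,g)=d(\id,gf^{-1})\le d(\id,\phi^\delta)=0$.
\end{proof}

\begin{statement}{5.2. Corollary}
Let $W$ be a continuous function on the cone of positive Hamiltonians, with
values in $(0,\infty)$, which is homogeneous of degree one and invariant under
contactomorphisms. Then any two elements $f\ll g$ of $\G$ are joined by positive
paths for which $\int W(H_t)\,dt$ is arbitrarily large.
\end{statement}

\begin{proof}
We may assume that $f=\id$ and choose $\delta<\delta_0$ with
$\phi^{C_1\delta}\ll g$. Follow the arcs $w_{j-1}g_j\phi^tg_j^{-1}$,
$0\le t\le\delta$, for $j=1,\dots,N$, and then any positive path from $w_N$ to
$g$. The length is at least $N\delta\,W(1)$.
\end{proof}

For $W=V$ this proves the triviality of $\dist_V$ a second time. The arcs used
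are translates of Reeb flows, all of the same length. Together they form a
zig-zag of infinite length which never leaves the small causal diamond
$\{w:\id\ll w\ll\phi^{C_1\delta}\}$ after its starting point. Theorem 3.2 and
this corollary pass from $\G$ to the group of contactomorphisms itself, by
lifting and projecting paths.

\subsection*{5.3. What survives}
The second case of 5.1 does occur with $d\not\equiv0$. Suppose that $M$ is
orderable and that its Reeb flow has period $p$, as for $\R P^{2n+1}$. Then
$\phi^p$ is central in $\G$. For $f\ll g$ let $d(f,g)$ be the largest integer
$j\ge0$ with $\phi^{jp}f\ll g$, and let $d(f,g)=0$ otherwise. This is the
construction behind the norm of \cite{FPR}. It gives a finite and unbounded
bi-invariant Lorentzian distance. So bi-invariant Lorentzian geometry on $\G$ can
exist on the large scale, but by 5.1 never on the small scale.

On the small scale, 3.2 and 3.3 leave a gap between $C^0$ and $C^1$.

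\begin{statement}{Question}
For which exponents $0<\beta<1$ does every $C^{0,\beta}$-neighborhood of the
identity contain positive paths with fixed end points and arbitrarily large
$V$-length?
\end{statement}

\begin{thebibliography}{99}

\bibitem{ABP} A.~Abbondandolo, G.~Benedetti, L.~Polterovich,
\emph{Lorentz--Finsler metrics on symplectic and contact transformation groups},
arXiv:2210.02387.

\bibitem{ABHS} A.~Abbondandolo, B.~Bramham, U.~Hryniewicz, P.~Salom\~ao,
\emph{Contact forms with large systolic ratio in dimension three},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021).

\bibitem{BIP} D.~Burago, S.~Ivanov, L.~Polterovich,
\emph{Conjugation-invariant norms on groups of geometric origin},
Adv. Stud. Pure Math. \textbf{52} (2008).

\bibitem{CM} S.~Courte, P.~Massot,
\emph{Contactomorphism groups and Legendrian flexibility}, arXiv:1803.07997.

\bibitem{Do} S.~K.~Donaldson,
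\emph{Symplectic submanifolds and almost-complex geometry},
J. Differential Geom. \textbf{44} (1996).

\bibitem{EP93} Y.~Eliashberg, L.~Polterovich,
\emph{Bi-invariant metrics on the group of Hamiltonian diffeomorphisms},
Internat. J. Math. \textbf{4} (1993).

\bibitem{EP00} Y.~Eliashberg, L.~Polterovich,
\emph{Partially ordered groups and geometry of contact transformations},
Geom. Funct. Anal. \textbf{10} (2000).

\bibitem{FPR} M.~Fraser, L.~Polterovich, D.~Rosen,
\emph{On Sandon-type metrics for contactomorphism groups},
Ann. Math. Qu\'ebec \textbf{42} (2018).

\bibitem{Gi} E.~Giroux,
\emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions
sup\'erieures}, Proceedings of the ICM (Beijing, 2002), Vol.~II.

\bibitem{He} J.~Hedicke,
\emph{Lorentzian distance functions in contact geometry},
J. Topol. Anal. \textbf{16} (2024).

\bibitem{HS} J.~Hedicke, E.~Shelukhin,
\emph{Non-orderability and the contact Hofer norm}, arXiv:2411.19887.

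\bibitem{IMP} A.~Ibort, D.~Mart\'inez-Torres, F.~Presas,
\emph{On the construction of contact submanifolds with prescribed topology},
J. Differential Geom. \textbf{56} (2000).

\bibitem{MM05} P.~W.~Michor, D.~Mumford,
\emph{Vanishing geodesic distance on spaces of submanifolds and
diffeomorphisms}, Doc. Math. \textbf{10} (2005).

\bibitem{MM06} P.~W.~Michor, D.~Mumford,
\emph{Riemannian geometries on spaces of plane curves},
J. Eur. Math. Soc. \textbf{8} (2006).

\bibitem{Sa} M.~Sa\u{g}lam,
\emph{Contact forms with large systolic ratio in arbitrary dimensions},
Compos. Math. \textbf{157} (2021).

\bibitem{Sh} E.~Shelukhin,
\emph{The Hofer norm of a contactomorphism},
J. Symplectic Geom. \textbf{15} (2017).

\end{thebibliography}

\end{document}
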